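# Canonically invariant Langevin dynamics equilibrates if and only if it has no constant of motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the canonically invariant Langevin equation takes every initial density to the Gibbs distribution if and only if the Hamiltonian and the bath couplings have no common constant of motion. No bracket condition is needed, and the transition probabilities may be singular. As applications, one Brownian particle thermalizes a trapped gas, and dissipative particle dynamics with smooth weights equilibrates in every dimension and at every density.

---

Take a Hamiltonian $H$, and functions $G_1,\dots,G_R$ through which the system feels a bath at temperature $T>0$. Cépas and Kurchan [1] introduced the Stratonovich equation

$$\dot A=\kappa\{A,H\}+\sum_j\{A,G_j\}\big(\xi_j(t)+\{G_j,H\}\big),\qquad \langle\xi_i(t)\xi_j(t')\rangle=2T\delta_{ij}\delta(t-t'). \tag{1}$$

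It keeps its form under canonical transformations and leaves $e^{-H/T}$ stationary. They showed that the free energy cannot increase, and that a long-time limit $P=Qe^{-H/T}$ must satisfy

$$\{G_j,Q\}=0,\quad \{G_j,\{H,Q\}\}=0,\quad \{G_j,\{H,\{H,Q\}\}\}=0,\ \dots \tag{2}$$

These necessary conditions leave open which couplings actually lead to equilibrium.

Equation (1) and its Gibbs measure have since been studied on coadjoint orbits [2] and on general symplectic manifolds [3]. Convergence theorems for Langevin equations typically assume a bracket condition of Hörmander type, or noise on all the momenta [4–6]. The closest general result we know is that of Pichór and Rudnicki [7]: a unique, positive stationary density attracts all densities, *provided some transition operator dominates a nonzero integral kernel*. For general diffusions this proviso cannot be dropped. We show that for (1) it can, and obtain a necessary and sufficient condition. It is a classical counterpart of the criteria known for finite-dimensional Lindblad equations [8].

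Phase space is a symplectic manifold $M$ without boundary, with Liouville measure $dx$. The functions $H$ and $G_j$ are smooth, and $\kappa\neq0$. We assume that:

- (a) $Z=\int e^{-H/T}dx$ is finite;
- (b) for each $u\in\mathbb R^R$, the flow $\psi^u_t$ of $H_u=\kappa H+\sum_ju_jG_j$ exists for all times;
- (c) the solutions of (1) do not escape to infinity in finite time.

All three hold if $M$ is compact. By Gronwall's lemma and Khasminskii's test, (b) and (c) also hold if $H\ge0$ has compact sublevel sets and

$$|\{G_j,H\}|+|\{G_j,\{G_j,H\}\}|\le C(1+H). \tag{3}$$

Let $\Gamma$ be the group generated by the flows $\psi^u_t$. A *constant of motion* will mean a measurable function with $Q\circ\psi=Q$ almost everywhere (a.e.), for each $\psi\in\Gamma$. For bounded $Q$ this is equivalent to

$$\{H,Q\}=0,\qquad \{G_j,Q\}=0\quad\forall j, \tag{4}$$

in the sense of distributions. We write $\mathcal C$ for the $\sigma$-algebra generated by the constants of motion, and $\mu=Z^{-1}e^{-H/T}dx$.

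**Theorem 1.** *The following are equivalent:*

1. *Every initial probability density converges in $L^1$ to $e^{-H/T}/Z$.*
2. *There is no other stationary probability density.*
3. *Every bounded measurable solution of (4) is a.e. constant.*

*When they hold, the free energy $\int P\,(T\ln P+H)\,dx$ tends to $-T\ln Z$ if it is initially finite.*

Every solution of (4) solves (2). The theorem therefore proves convergence whenever (2) has only constant bounded measurable solutions, and we shall see that it also covers cases where (2) has many others.

Condition 3 involves neither $T$ nor $\kappa$, and it treats $H$ and the $G_j$ alike. On a compact phase space, for instance, the Hamiltonian $H$ equilibrates through the coupling $G$ exactly when the Hamiltonian $G$ equilibrates through the coupling $H$. Motion within a group is included by taking for $M$ a coadjoint orbit.

Put $X_F=\{\cdot,F\}$ and $X_j=X_{G_j}$. The generator $L$ of (1) satisfies

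$$e^{-H/T}Lf=\kappa X_H\big(e^{-H/T}f\big)+T\sum_jX_j\big(e^{-H/T}X_jf\big). \tag{5}$$

Let $\Pi_t(x,\cdot)$ be the transition probabilities. We shall also need the *frictionless process*

$$\dot y=\kappa X_H(y)+\sum_j\big(\xi_j+v_j(t)\big)X_j(y), \tag{6}$$

where $v$ is a bounded deterministic force. Its local stochastic flow is canonical. We use four known results.

- **Echeverría's theorem** [9]. Under (c), a probability measure $\nu$ with $\int Lf\,d\nu=0$ for all $f\in C_c^\infty$ is stationary.
- **Girsanov's theorem.** Started at the same point, (1) and (6) have equivalent laws up to a fixed time and before leaving a compact set, since they differ by a shift of the noise. Hence, if $\Pi_t(x,A)=0$, the process (6) started at $x$ has probability zero of existing at time $t$ and lying in $A$.
- **The support theorem for flows** [10]. In a Stratonovich equation with smooth coefficients, replace the noise by a piecewise constant control. Suppose the resulting flow exists up to time $t$ on a compact set. Then, with positive probability, the stochastic flow exists there too and is as $C^1$-close to it as we wish, uniformly on $[0,t]$. This local form follows from the Euclidean one by embedding and cutting off the vector fields.
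- **The orbit theorem** [11]. The orbit $\Gamma x$ is an immersed submanifold, whose tangent space at $x$ is spanned by the vectors $X_{H_u\circ\psi}(x)$ with $u\in\mathbb R^R$, $\psi\in\Gamma$.

**Stationary Distributions**

By (5) and Echeverría's theorem, $\mu$ is stationary. An initial distribution $Q\mu$ evolves into $Q_t\mu$, where $Q_t=S_tQ$ is given in terms of the stationary process by

$$(S_tQ)(x_t)=E\,[\,Q(x_0)\mid x_t\,]. \tag{7}$$

The $S_t$ form a strongly continuous contraction semigroup on $L^1(\mu)$ and on $L^2(\mu)$.

**Lemma 1.** *$S_tQ=Q$ for all $t$ if and only if $Q$ is a constant of motion.*

*Proof.* If $A\in\mathcal C$, then (4) and (5) give $\int_ALf\,d\mu=0$, so $1_A\mu$ is stationary. Linearity and density give the "if" part.

Conversely, let $S_tQ=Q$. Truncations of $Q$ are also fixed, because $S_t(Q\wedge c)\le Q\wedge c$ and both sides have the same integral. So we may take $Q$ bounded. By (7), $E|Q(x_t)-Q(x_0)|^2=0$.

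Let $\Phi_t$ be the flow of (6) with $v=0$. By the theorems of Girsanov and Fubini, almost every realization satisfies $Q\circ\Phi_t=Q$ a.e. on its domain. Given $u$ and a compact set, the support theorem supplies a sequence of such realizations that converges to $\psi^u_t$ uniformly on that set. All these maps preserve $dx$. Approximating $Q$ in $L^1_{\rm loc}$ by continuous functions, we may therefore pass to the limit and obtain $Q\circ\psi^u_t=Q$ a.e. ∎

This proves $1\Rightarrow2\Leftrightarrow3$ in Theorem 1. With the mean ergodic theorem it also gives

$$\frac1\theta\int_0^\theta S_sQ\,ds\ \longrightarrow\ \bar Q:=E_\mu[Q\mid\mathcal C]\quad\text{in }L^2(\mu),\qquad\theta\to\infty. \tag{8}$$

The difficulty is to remove the time average, that is, to exclude motion that persists forever.

**Splitting of the Hamiltonian**

Let $\mathcal V$ be the linear span of the functions $G_j\circ\psi$, $\psi\in\Gamma$. This is the observation space of Hamiltonian control theory [12]. The $\sigma$-algebra $\mathcal M$ that it generates contains what can be learnt about the state by driving the system and recording the $G_j$. Both are invariant under $\Gamma$.

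The key fact is that the energy change produced by any driving belongs to this space:

$$c_\psi:=H\circ\psi-H\ \in\ \mathcal V\qquad\forall\,\psi\in\Gamma. \tag{9}$$

Indeed, for $\psi=\psi^u_t$, conservation of $H_u$ gives $\kappa c_\psi=-\sum_ju_j(G_j\circ\psi-G_j)$. The general case follows from $c_{\psi\circ\chi}=c_\psi\circ\chi+c_\chi$.

Let $h$ be the least median of the conditional law of $H$ given $\mathcal M$, under $\mu$. Using the median avoids any moment assumption. The next lemma is suggested by Takesaki's theorem on conditional expectations in operator algebras [13], although its proof is elementary.

**Lemma 2.** *$K=H-h$ is a constant of motion.*

*Proof.* Each $\psi\in\Gamma$ preserves $dx$, so

$$\int F\,d\mu=\int(F\circ\psi)\,e^{-c_\psi/T}\,d\mu. \tag{10}$$

Let $F$ be bounded and $\tilde F=E_\mu[F\mid\mathcal M]$. Applying (10) to $(F-\tilde F)\,b$, with $b$ bounded and $\mathcal M$-measurable, gives

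$$\int\big(F\circ\psi-\tilde F\circ\psi\big)\,(b\circ\psi)\,e^{-c_\psi/T}\,d\mu=0 .$$

By (9), the weights $(b\circ\psi)e^{-c_\psi/T}$ include the indicator of every set of $\mathcal M$ on which $c_\psi$ is bounded. Hence

$$E_\mu[F\circ\psi\mid\mathcal M]=E_\mu[F\mid\mathcal M]\circ\psi. \tag{11}$$

Taking $F=1_{\{H\le a\}}$ for all rational $a$, we see that the least conditional median of $H\circ\psi$ is $h\circ\psi$. But $H\circ\psi=H+c_\psi$ with $c_\psi$ measurable for $\mathcal M$, so this median is also $h+c_\psi$. Subtracting gives $K\circ\psi=K$ a.e. ∎

The part of the energy that is hidden from the bath is thus conserved. To use this locally, define

$$D(x)=\{X_g(x):g\in\mathcal V\},\qquad r(x)=\dim D(x).$$

For canonical $\psi$ we have $d\psi\,X_{g\circ\psi}(x)=X_g(\psi x)$. Hence $D$ and $r$ are invariant under $\Gamma$. The function $r$ is lower semicontinuous, so the set $\Omega$ on which it is maximal is open, nonempty and invariant.

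**Lemma 3.** *If $H$ agrees a.e. with an $\mathcal M$-measurable function, then $X_H(x)\in D(x)$ for all $x\in\Omega$.*

*Proof.* Near a point of $\Omega$, choose $g_1,\dots,g_r\in\mathcal V$ with independent differentials. Complete them to coordinates $(g,z)$ on a box inside $\Omega$. The differential of any element of $\mathcal V$ is a combination of the $dg_i$, so that element is independent of $z$ on the box. The same then holds for every $\mathcal M$-measurable function, and by continuity for $H$. So $dH$ is a combination of the $dg_i$. ∎

Suppose now that condition 3 holds. Then $K$ is a.e. constant, so Lemma 3 applies. Also $\Omega$, being invariant and of positive measure, has full measure. We conclude that

$$X_H(x)\in D(x)\quad\text{for a.e. }x. \tag{12}$$

In words, the noise can imitate the passage of time.

**Equilibration**

The implication $3\Rightarrow1$ is now a special case of the following result, which allows constants of motion.

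**Theorem 2.** *If (12) holds, then $S_tQ\to E_\mu[Q\mid\mathcal C]$ in $L^1(\mu)$ for every $Q\in L^1(\mu)$.*

The proof has three steps. The second adapts Bismut's submersion argument [14] to an orbit, and the third is a zero–two argument in the manner of [15].

*Step 1: a forward protocol of full rank.* A protocol $w$ is a finite list of pairs $(u^i,t_i)$ with $t_i>0$. The system follows $H_{u^1}$ for a time $t_1$, then $H_{u^2}$ for a time $t_2$, and so on. Let $\psi^w_s$ be the resulting flow, $|w|$ its duration, and $\psi^w=\psi^w_{|w|}$. Put

$$D_w(x)={\rm span}\{X_{G_j\circ\psi^w_s}(x):\ 1\le j\le R,\ 0\le s\le|w|\},\qquad D^+(x)=\sum_wD_w(x).$$

We claim that for a.e. $x$ some protocol has $D_w(x)=D(x)$. This needs proof because $\Gamma$ also contains backward flows.

If $w'$ is run after $w$, then

$$D_{ww'}(x)=D_w(x)+(d\psi^w)^{-1}D_{w'}(\psi^wx). \tag{13}$$

Consequently

$$(d\psi^w)^{-1}D^+(\psi^wx)\subset D^+(x). \tag{14}$$

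The bounded, lower semicontinuous function $r^+=\dim D^+$ therefore cannot increase along any forward flow $\psi^u_t$. As distributions,

$$\kappa X_Hr^++\sum_ju_jX_jr^+\le0\qquad\forall\,u\in\mathbb R^R,$$

which forces $X_jr^+=0$. The flow with $u=0$ preserves the finite measure $\mu$, so $r^+$ is a.e. invariant under it as well. Thus $r^+$ is a constant of motion.

Let $\Gamma_0$ be the countable group generated by the $\psi^u_t$ with rational $u$ and $t$. There is a $\Gamma_0$-invariant set $M_0$ of full measure on which $r^+\circ\psi=r^+$ for all $\psi\in\Gamma_0$. On $M_0$, the inclusion (14) is an equality for rational protocols, and so $D^+$ is invariant under $\Gamma_0$.

Since $D^+$ contains the $X_j$, it contains $X_{G_j\circ\psi}$ for all $\psi\in\Gamma_0$. By continuity in the parameters, the same holds for all $\psi\in\Gamma$. Hence $D^+=D$ on $M_0$.

For $x\in M_0$, choose $w$ to maximize $\dim D_w(x)$. This dimension is lower semicontinuous in the parameters of $w$, so we may take them rational. By maximality and (13),

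$$D_w(x)\supset(d\psi^w)^{-1}D^+(\psi^wx)=D(x),$$

which proves the claim.

*Step 2: overlap at different times.* Fix $x$ with $X_H(x)\in D(x)$, and a protocol $w$ of duration $\tau$ with $D_w(x)=D(x)$. We show that there is an $\epsilon>0$ such that no two of the measures $\Pi_s(x,\cdot)$, $s\in[\tau-\epsilon,\tau]$, are mutually singular.

By the orbit theorem and (9), the orbit $\mathcal O=\Gamma x$ has tangent space $D(x)+\mathbb RX_H(x)=D(x)$ at $x$. Its dimension is therefore $r=r(x)$. This is where (12) is used. If $r=0$ the point does not move and the assertion is trivial, so let $r\ge1$. The fields $X_H$ and $X_j$ are tangent to $\mathcal O$, and we work on that manifold.

Add to the protocol a force $v(s)=\sum_{k=1}^r\eta_ke^k(s)$, with smooth $e^k:\mathbb R\to\mathbb R^R$. Let $E_s(\eta)\in\mathcal O$ be the point reached from $x$ at time $s$. Variation of constants gives

$$\frac{\partial E_\tau}{\partial\eta_k}(0)=d\psi^w\int_0^\tau\sum_je^k_j(s)\,X_{G_j\circ\psi^w_s}(x)\,ds .$$

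As $e^k$ varies these integrals span $D_w(x)$. We can thus choose the $e^k$ so that $E_\tau$ is a diffeomorphism from a small closed ball $B\subset\mathbb R^r$ onto its image in $\mathcal O$. By the inverse function theorem, there is a nonempty open set $N\subset\mathcal O$ contained in the image of every map $B\to\mathcal O$ that is sufficiently $C^1$-close to $E_\tau$. For small $\epsilon$, the maps $E_s$ with $s\in[\tau-\epsilon,\tau]$ are as close to $E_\tau$ as we wish.

Let $y^\eta_s$ solve (6) on $\mathcal O$ with the force $v$ and initial point $x$. Adjoin $\eta$ and the time as extra coordinates, and apply the support theorem with the control $w$. With positive probability, the map $\eta\mapsto y^\eta_s$ is $C^1$ on $B$ and covers $N$, for all $s\in[\tau-\epsilon,\tau]$.

Take such an $s$, and suppose that $\Pi_s(x,A)=0$. By Girsanov's theorem the event $y^\eta_s\in A$ has probability zero for each $\eta$. By Fubini's theorem there is then a realization that covers $N$ and for which $\{\eta:y^\eta_s\in A\}$ is Lebesgue null. A $C^1$ map between $r$-dimensional manifolds sends null sets to null sets, so $A\cap N$ has zero $r$-dimensional volume.

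The volume on $N$ is therefore absolutely continuous with respect to each of the measures $\Pi_s(x,\cdot)$, and no two of them can be mutually singular.

*Step 3: convergence.* By density and contraction it suffices to treat bounded $Q$. Let $\|\cdot\|$ be the norm of $L^2(\mu)$, and let $\pi_s(dx,dy)=\mu(dx)\Pi_s(x,dy)$. Since $\|Q_t\|$ is nonincreasing, (7) gives

$$\int|Q_{t+s}(y)-Q_t(x)|^2\,d\pi_s=\|Q_t\|^2-\|Q_{t+s}\|^2\ \longrightarrow\ 0,\qquad t\to\infty. \tag{15}$$

Fix $a,\delta>0$, and let $\nu=\pi_a\wedge\pi_{a+\delta}$ be the largest measure below both. Its first marginal is $m_{a,\delta}\,\mu$, where $m_{a,\delta}(x)$ is the mass of $\Pi_a(x,\cdot)\wedge\Pi_{a+\delta}(x,\cdot)$.

Apply (15) to the pairs of times $(t,a+\delta)$ and $(t+\delta,a)$. Both $Q_t(x)$ and $Q_{t+\delta}(x)$ become close in $L^2(\nu)$ to the same function $Q_{t+a+\delta}(y)$. Hence

$$\int|Q_{t+\delta}-Q_t|^2\,m_{a,\delta}\,d\mu\ \longrightarrow\ 0. \tag{16}$$

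Let $B_n$ be the union, over rational $a>0$, of the sets $\{m_{a,1/n}>0\}$. By Steps 1 and 2, a.e. $x$ lies in $B_n$ for all large $n$, so $\mu(B_n)\to1$. By (16) and boundedness, $Q_{t+1/n}-Q_t\to0$ in $L^2(B_n,\mu)$. Cutting any $s>0$ into steps $1/n$ and a remainder, we obtain

$$\limsup_{t\to\infty}\|Q_{t+s}-Q_t\|\le2\|Q\|_\infty\,\mu(M\setminus B_n)^{1/2}+\sup_{\delta\le1/n}\|S_\delta Q-Q\| .$$

The right side vanishes as $n\to\infty$. Finally, since $S_t\bar Q=\bar Q$,

$$\|Q_t-\bar Q\|\le\frac1\theta\int_0^\theta\|Q_{t+s}-Q_t\|\,ds+\Big\|\frac1\theta\int_0^\theta Q_s\,ds-\bar Q\Big\| .$$

Let $t\to\infty$, then $\theta\to\infty$, and use (8). This proves Theorem 2. ∎

It remains to treat the free energy, which equals $T\int Q_t\ln Q_t\,d\mu-T\ln Z$. Jensen's inequality gives

$$-1/e\le Q_t\ln Q_t\le S_t(Q\ln^+Q),$$

and the right side converges in $L^1$ by Theorem 2. The integrands are thus uniformly integrable. Since $Q_t\to1$, their integrals tend to zero. This completes the proof of Theorem 1. ∎

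**Constants of Motion**

The same arguments apply to conservative processes. Let $M$ be connected and the data real analytic, so that $\Omega$ has full measure. Suppose that every constant of motion is $\mathcal M$-measurable, as happens when they are all functions of the $G_j$. Then $H=h+K$ is $\mathcal M$-measurable, and Lemma 3 gives (12). Every density therefore converges to the Gibbs distribution reweighted by the initial law of the conserved quantities.

Persistent motion can be described as well. Let $K'$ be a smooth solution of (4) with complete flow $\chi_t$, and suppose that $X_{H-K'}\in D$ a.e. The process $\chi_{-\kappa t}(x_t)$ solves (1) with Hamiltonian $H-K'$, and it has the same space $\mathcal V$. The flow of $H-K'$ preserves $\mu$, and (5) holds with $X_{H-K'}$ in place of $X_H$. Lemma 1 and Theorem 2 use no other property of $\mu$. So there is a $Q_\infty$ with

$$\|Q_t-Q_\infty\circ\chi_{-\kappa t}\|_{L^1(\mu)}\to0 .$$

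What survives is a precession generated by the conserved quantity.

The Hamiltonian form of the noise cannot be dispensed with. In the plane take $H=\rho^2/2$, with $\rho^2=q^2+p^2$. Let the noise act along the non-Hamiltonian field $Y=\rho\,\partial_\rho$, with generator

$$\kappa X_H+TY^2+(2T-\rho^2)\,Y .$$

The Gibbs density is stationary, and only constants are annihilated by both $X_H$ and $Y$. Yet the polar angle rotates deterministically, so a nonuniform angular distribution never relaxes.

**Motion on a Torus**

Equilibration can occur with no smoothing of the transition probabilities. On the four-torus take the nondegenerate constant brackets

$$\{\theta_1,\theta_2\}=\{\theta_3,\theta_4\}=1,\qquad\{\theta_1,\theta_3\}=\alpha,\qquad\{\theta_1,\theta_4\}=\beta,$$

with the other two equal to zero and $1,\alpha,\beta$ rationally independent. For $H=\sin\theta_2$ and a single coupling $G=\sin\theta_1$,

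$$X_H=\cos\theta_2\,\partial_1,\qquad X_G=-\cos\theta_1\,(\partial_2+\alpha\partial_3+\beta\partial_4).$$

The motion is confined to an immersed two-dimensional plane. Hörmander's condition fails at every point, and every $\Pi_t(x,\cdot)$ is singular with respect to $dx$, so the theorem of [7] does not apply.

Expanding in Fourier series in $(\theta_2,\theta_3,\theta_4)$, the equation $X_GQ=0$ forces $Q=Q(\theta_1)$. Then $X_HQ=0$ makes $Q$ constant. By Theorem 1, every density converges to the Gibbs density.

**Partial Coupling to the Bath**

*One Brownian particle in a gas.* In $\mathbb R^d$ let

$$H=\sum_{k=1}^N\frac{p_k^2}{2m_k}+V_1(q_1)+\sum_{k\ge2}U(q_1-q_k)+V_2(q_2,\dots,q_N).$$

The potentials are smooth, their sum tends to $+\infty$ at infinity, and $Z<\infty$. The couplings are the components of $-q_1$, so only the first particle feels friction and noise. Condition (3) holds after adding a constant to $H$.

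*If $U$ is integrable and not identically zero, the whole gas equilibrates, whatever $V_1$ and $V_2$ are.*

Indeed, a bounded solution of (4) commutes with $q_1$, and hence with $\{q_1,H\}=p_1/m_1$. It is therefore independent of $(q_1,p_1)$. Write $\{H,Q\}=0$ at $q_1=a$ and at $q_1=b$, and subtract:

$$\sum_{k\ge2}\big[\nabla U(a-q_k)-\nabla U(b-q_k)\big]\cdot\partial_{p_k}Q=0\qquad\forall\,a,b. \tag{17}$$

At distinct positions $q_2,\dots,q_N$, the coefficient vectors in (17) span $\mathbb R^{d(N-1)}$. To see this, suppose $(v_k)$ is orthogonal to them all, so that $\sum_kv_k\cdot\nabla U(a-q_k)$ is constant in $a$. Its Fourier transform then gives

$$\hat U(\zeta)\sum_k(\zeta\cdot v_k)\,e^{-i\zeta\cdot q_k}=0\qquad(\zeta\ne0).$$

Since $\hat U\neq0$ on an open set, the analytic sum vanishes identically. Distinct exponentials are linearly independent over the polynomials, so all $v_k=0$.

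Locally, finitely many of the coefficient vectors form a smooth frame, and (17) gives $\partial_{p_k}Q=0$ off a null set of positions. So $Q$ depends only on the positions. The remaining equation $\sum_k(p_k/m_k)\cdot\partial_{q_k}Q=0$ makes it constant.

*Dissipative particle dynamics.* Take $N\ge2$ particles in a periodic box in $d$ dimensions, with pair potential $U$ and couplings $G_{ij}=W(q_i-q_j)$. Here $U$ and $W$ are smooth radial functions on $\mathbb R^d$, of range less than half the box, and $W\not\equiv0$. Equation (1) with $\kappa=1$ is then dissipative particle dynamics [16], with noise weight $|W'|$ and friction weight $W'^2$. We assume that the force acts only where the thermostat does: $U'=0$ wherever $W'=0$.

Shardlow and Yan [17] proved geometric ergodicity in one dimension at high density. The extension to higher dimensions is still described as highly nontrivial in [18]. Theorem 1 settles the question of convergence for smooth weights:

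*At fixed total momentum, every probability density of the relative variables converges to the Gibbs density, for all $d$, $N$ and box sizes.*

In the relative positions $z_k=q_k-q_N$ and their conjugate momenta $\varpi$, we have $H=\frac12\varpi\cdot A\varpi+V(z)$ up to a constant, with $A$ positive definite. Conditions (a) and (3) hold.

A bounded solution of (4) satisfies $\nabla G_{ij}(z)\cdot\partial_\varpi Q=0$. At each $z$, the vector $\nabla V(z)$ is a linear combination of the $\nabla G_{ij}(z)$. Mollifying $Q$ in $\varpi$ alone, we deduce that $\nabla V\cdot\partial_\varpi Q=0$.

The equation $\{H,Q\}=0$ thus reduces to $A\varpi\cdot\partial_zQ=0$. The Fourier coefficients in $z$ obey $(k\cdot A\varpi)\hat Q_k(\varpi)=0$, so $Q=Q(\varpi)$. As $z$ varies, the gradients of the functions $G_{kN}=W(z_k)$ span all directions, and $Q$ is constant.

In a dilute gas, any smooth function supported where all pairs are out of range solves the whole hierarchy (2). So (2) can have many solutions in a system that equilibrates, while (4) gives the exact answer. The restriction to initial densities is also necessary here, since separated particles at relative rest never feel the bath.

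&nbsp;

To sum up, for smooth data satisfying (a)–(c), a common constant of motion is the only obstacle to equilibration in the canonically invariant Langevin equation. The reason is that the energy splits into a part determined by the couplings and a part that is conserved. We obtain no rate, and exponential convergence is false in this generality, already for pinned anharmonic chains [19]. Nonsmooth couplings, including the piecewise linear weights common in simulations of dissipative particle dynamics, are not covered.
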